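\documentclass[12pt]{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lat}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Heights of flat tori in dimension nine. \\
A counterexample to Sarnak's conjecture and a variation formula.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Let $L \subset \R^n$ be a lattice of covolume one, and let $h(L)$ be the height of the flat torus $\R^n/L$, i.e.\ minus the logarithm of the regularized determinant of its Laplacian. Sarnak conjectured that the height is minimized by the lattice of the densest lattice sphere packing.

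In this article we disprove this conjecture for $n = 9$, where the densest lattice $\Lambda_9$ is known by the work of Dutour Sikiri\'c--van Woerden. We exhibit a lattice of smaller height. Then we compute the gradient of the theta function at $\Lambda_9$ and find a product of Jacobi theta constants, which never vanishes. As a consequence, $\Lambda_9$ is not a critical point of the height, of Epstein's zeta function at any positive argument, or of any completely monotone energy.

\tableofcontents

\section{Introduction}

Let $\Lat_n$ be the space of lattices of covolume $1$ in $\R^n$. For a lattice $L$, we denote by $L^*$ its dual and by $\mu(L)$ the length of its shortest non-zero vector. We say that $L \in \Lat_n$ is \textit{densest} if it maximizes $\mu$ over $\Lat_n$.

The \textit{theta function} and \textit{Epstein's zeta function} of $L$ are given for $t > 0$, $\Re(s) > n/2$ by
\begin{equation}
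\Theta_L(t) := \sum_{v \in L} e^{-\pi t |v|^2}, \qquad E(L, s) := \sum_{v \in L \setminus \{0\}} |v|^{-2s}.
\end{equation}
The function $E(L, s)$ extends meromorphically to $\C$. Its only pole is at $s = n/2$, and $E(L, 0) = -1$.

The Laplacian $\Delta$ of $\R^n/L$ has the eigenvalues $4\pi^2 |w|^2$, $w \in L^*$. So its spectral zeta function is $\zeta_L(s) := (2\pi)^{-2s} E(L^*, s)$. The \textit{height} of $\R^n/L$ is defined through the determinant of Ray--Singer \cite{RS} by
\begin{equation}
h(L) := - \ln \det{}' \Delta = \zeta_L'(0).
\end{equation}
Chiu \cite{Chiu} proved that $h$ attains its minimum on $\Lat_n$, and he recorded the following conjecture on the minimizer (see also \cite[\S 1]{SS}).

\begin{conj}[Sarnak]\label{conj}
For any $n$, a densest lattice minimizes the height over $\Lat_n$.
\end{conj}

For $n = 2$, this is a theorem of Osgood--Phillips--Sarnak \cite{OPS}; it also follows from Montgomery \cite{Mont}. For $n = 3$, Chiu proved local minimality, and Sarnak--Str\"ombergsson \cite{SS} proved the full statement. They also established local minimality for $n = 4, 8, 24$, which Coulangeon \cite{Coul} and Coulangeon--Lazzarini \cite{CL} explained and extended by means of spherical designs. For $n = 8, 24$, the conjecture follows from the universal optimality theorem of Cohn--Kumar--Miller--Radchenko--Viazovska \cite{CKMRV}.

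There is a companion conjecture, going back to Rankin \cite{Rank} (cf.\ \cite{Chiu}), which says that a densest lattice minimizes $E(\cdot, s)$. It cannot hold for all $s > 0$, since the functional equation exchanges $(L, s)$ and $(L^*, n/2 - s)$, see \cite[\S 1]{SS}. This objection says nothing about the range $s > n/2$. Nor does it apply to the height, which corresponds to $s = n/2$, see Lemma \ref{lem_rel}.

The goal of this article is to show that both conjectures fail for $n = 9$. We give two independent arguments. Theorem \ref{thm_A} compares the densest lattice with an explicit competitor. Theorem \ref{thm_B} computes the first variation at the densest lattice, simultaneously for all $s$.

To state the results, for $\ell > 0$, we introduce the lattices
\begin{equation}\label{defn_M}
\begin{aligned}
M_\ell &:= \Big\{ (x, \ell k) : x \in \Z^8 \cup (\Z + \tfrac12)^8, \ k \in \Z, \ x_1 + \cdots + x_8 + k \in 2\Z \Big\}, \\
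L_\ell &:= \ell^{-1/9} M_\ell \in \Lat_9.
\end{aligned}
\end{equation}
The lattice $M_\ell$ consists of translates of the root lattice $E_8$, stacked at distance $\ell$ from each other. The lattice $\Lambda_9 := L_1$ is the \textit{laminated lattice} \cite[Chapter 6]{CS}, rescaled to covolume $1$. We rely on the following result, which was obtained by a computer enumeration of all perfect lattices in dimension $9$.

\begin{thm}[Dutour Sikiri\'c--van Woerden \cite{DvW}]\label{thm_DvW}
For any $L \in \Lat_9$, we have $\mu(L)^2 \leq 2$. Equality holds if and only if $L$ is isometric to $\Lambda_9$.
\end{thm}

\begin{mthm}[Compression of the layers]\label{thm_A}
We have
\begin{equation}
h(L_{6/7}) < 1.951 \qquad \text{and} \qquad h(\Lambda_9) > 1.964.
\end{equation}
In particular, Conjecture \ref{conj} is false: for $n = 9$, no minimizer of the height is densest.
\end{mthm}

\begin{rem}
a) The competitor is noticeably less dense: $\mu(L_{6/7})^2 = (7/6)^{2/9} \cdot 85/49 < 1.8$.

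b) Theorem \ref{thm_DvW} is used only to identify $\Lambda_9$ as the densest lattice. The two inequalities do not depend on it, and they can be checked by hand.

c) We do not determine the minimizer of the height over $\Lat_9$.
\end{rem}

The next result gives a reason for this failure which involves no numerical values. For $t > 0$, we put $q := e^{-\pi t}$ and consider the Jacobi theta constants
\begin{equation}
\theta_2(t) := \sum_{k \in \Z} q^{(k + 1/2)^2}, \qquad
\theta_3(t) := \sum_{k \in \Z} q^{k^2}, \qquad
\theta_4(t) := \sum_{k \in \Z} (-1)^k q^{k^2}.
\end{equation}
They are positive; for $\theta_4$, this follows from $\theta_4 = \prod_{j \geq 1} (1 - q^{2j})(1 - q^{2j-1})^2$. Hence
\begin{equation}\label{defn_Phi}
\Phi(t) := \frac{\pi t}{4} \, \theta_2(t)^8 \, \theta_3(t) \, \theta_4(t)^4 > 0 \qquad \text{for any } t > 0.
\end{equation}

\begin{mthm}[Variation formula]\label{thm_B}
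Let $A = (A_{ij})$ be a real symmetric $9 \times 9$ matrix of trace zero, and let $\Lambda(\epsilon) := \exp(\epsilon A) \Lambda_9$. Then for any $t > 0$, we have
\begin{equation}\label{eq_var_theta}
\frac{d}{d\epsilon}\Big|_{\epsilon = 0} \Theta_{\Lambda(\epsilon)}(t) = A_{99} \, \Phi(t).
\end{equation}
Moreover, for any $s > 0$, $s \neq 9/2$, we have
\begin{align}
\frac{d}{d\epsilon}\Big|_{\epsilon = 0} E(\Lambda(\epsilon), s) &= A_{99} \, \frac{\pi^s}{\Gamma(s)} \int_0^{+\infty} \Phi(t) \, t^{s} \, \frac{dt}{t}, \label{eq_var_E} \\
\frac{d}{d\epsilon}\Big|_{\epsilon = 0} h(\Lambda(\epsilon)) &= A_{99} \int_0^{+\infty} \Phi(t) \, t^{9/2} \, \frac{dt}{t}, \label{eq_var_h} \\
\frac{d}{d\epsilon}\Big|_{\epsilon = 0} h(\Lambda(\epsilon)^*) &= A_{99} \int_0^{+\infty} \Phi(t) \, \frac{dt}{t}. \label{eq_var_hdual}
\end{align}
All three integrals are finite and positive. So $\Lambda_9$ is a critical point of none of these functions on $\Lat_9$.
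\end{mthm}

\begin{rem}
a) By (\ref{eq_var_E}), Rankin's conjecture fails in dimension $9$ for each $s > 0$, $s \neq 9/2$, separately. By (\ref{eq_var_hdual}), Conjecture \ref{conj} cannot be repaired by passing to the dual torus.

b) For large $s$, the non-vanishing of (\ref{eq_var_E}) also follows from the theory of Delone--Ryshkov \cite{DR} and Ryshkov \cite{Rysh}, because the minimal vectors of $\Lambda_9$ do not form a spherical $2$-design. That argument sees only the first shell of the lattice. For a fixed $s$, and for the height, infinitely many shells contribute with different signs, and a priori they could cancel. The product (\ref{defn_Phi}) excludes this.

c) Anisotropic ground states for Gaussian potentials were observed numerically by Cohn--Kumar--Sch\"urmann \cite{CKS}, in the wider class of periodic configurations.
\end{rem}

Let us describe three applications of Theorem \ref{thm_B}.

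\textit{1. Completely monotone energies.} Let $f(\rho) = \int e^{-\pi t \rho} d\nu(t)$, $\rho > 0$, where $\nu$ is a non-zero positive measure on $]0, +\infty[$. We suppose that $f$ is finite and that $f(\rho) = O(\rho^{-\sigma})$, as $\rho \to +\infty$, for some $\sigma > 9/2$.

\begin{cor}\label{cor_energy}
For any such $f$, the lattice $\Lambda_9$ is not a critical point on $\Lat_9$ of the energy $\mathcal{E}_f(L) := \sum_{v \in L \setminus \{0\}} f(|v|^2)$.
\end{cor}

\textit{2. Large values of $s$.} Following \cite{Rysh}, a lattice is called \textit{finally $\zeta$-optimal} if it minimizes $E(\cdot, s)$ for all $s$ large enough.

\begin{cor}\label{cor_final}
There is no finally $\zeta$-optimal lattice in dimension $9$. Moreover,
\begin{equation}\label{eq_ratio}
\limsup_{s \to +\infty} \ \inf_{L \in \Lat_9} \frac{E(L, s)}{E(\Lambda_9, s)} \leq \frac{135}{119} \Big( \frac{7}{15} \Big)^{2/9} < 0.96.
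\end{equation}
\end{cor}

\textit{3. Spanning trees.} For a sublattice $N \subset \Z^n$ of finite index, let $\tau(N)$ be the number of spanning trees of the discrete torus $\Z^n/N$. Chinta--Jorgenson--Karlsson \cite{CJK} related $\tau(N)$ to the height. Through Conjecture \ref{conj}, this predicts that the densest shape asymptotically maximizes $\tau(N)$ among discrete tori with a given number of vertices. This prediction fails as well.

\begin{cor}\label{cor_trees}
There are $L \in \Lat_9$ and an integer $K_0 \geq 1$ such that for any positive multiple $K$ of $K_0$, both $KL$ and $K\Lambda_9$ are sublattices of $\Z^9$ of index $K^9$, and
\begin{equation}
\lim_{K \to +\infty} \tau(KL) / \tau(K\Lambda_9) > 1.
\end{equation}
\end{cor}

The article is organized as follows. In Section 2, we express differences of heights through theta functions and collect the properties of the lattices (\ref{defn_M}). In Section 3, we find an exact formula for $h(L_\ell)$ and deduce Theorem \ref{thm_A}. In Section 4, we prove Theorem \ref{thm_B} and its corollaries. The Appendix contains the remainder estimate needed in Section 3.

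\textbf{Notation.} We denote by $\zeta$ the Riemann zeta function, by $\sigma_3(j)$ the sum of the cubes of the divisors of $j$, and by $r_8(j)$ the number of $x \in \Z^8$ with $|x|^2 = j$. We put $e_1 := (1, 0, \ldots, 0) \in \R^8$ and
\begin{equation}
E_8 := \big\{ x \in \Z^8 \cup (\Z + \tfrac12)^8 : x_1 + \cdots + x_8 \in 2\Z \big\}.
\end{equation}

\section{Spectral theory of layered tori}

In this section we gather the facts used in both proofs. Section 2.1 deals with arbitrary lattices, and Section 2.2 with the family (\ref{defn_M}).

\subsection{Relative zeta functions}

For $L \in \Lat_n$, the Poisson summation formula gives
\begin{equation}\label{eq_poisson}
\Theta_L(t) = t^{-n/2} \, \Theta_{L^*}(1/t).
\end{equation}
The divergent part of the heat trace is therefore the same for all tori of volume $1$, and it cancels when two of them are compared.

\begin{lem}\label{lem_rel}
For $L, L' \in \Lat_n$ and $s > 0$, $s \neq n/2$, we have
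\begin{align}
\pi^{-s} \Gamma(s) \big( E(L, s) - E(L', s) \big) &= \int_0^{+\infty} \big( \Theta_L(t) - \Theta_{L'}(t) \big) \, t^s \, \frac{dt}{t}, \label{eq_rel_E} \\
h(L^*) - h(L'^*) &= \int_0^{+\infty} \big( \Theta_L(t) - \Theta_{L'}(t) \big) \, \frac{dt}{t}, \label{eq_rel_hdual} \\
h(L) - h(L') &= \int_0^{+\infty} \big( \Theta_L(t) - \Theta_{L'}(t) \big) \, t^{n/2} \, \frac{dt}{t}. \label{eq_rel_h}
\end{align}
If $L$ varies in a smooth family in $\Lat_n$, these identities can be differentiated under the integral sign.
\end{lem}

\begin{proof}
For some $c > 0$, the difference $\Theta_L - \Theta_{L'}$ is $O(e^{-ct})$ for $t \geq 1$. By (\ref{eq_poisson}), it is $O(e^{-c/t})$ for $t \leq 1$. So the right-hand side of (\ref{eq_rel_E}) is an entire function $I(s)$. For $\Re(s) > n/2$, we get (\ref{eq_rel_E}) by termwise integration, and the general case follows by analytic continuation.

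It follows that $\zeta_{L^*}(s) - \zeta_{L'^*}(s) = (4\pi)^{-s} I(s) / \Gamma(s)$. The derivative of this function at $0$ is $I(0)$, which is (\ref{eq_rel_hdual}). To get (\ref{eq_rel_h}), we apply (\ref{eq_rel_hdual}) to the dual lattices, use (\ref{eq_poisson}) and substitute $t \mapsto 1/t$.

For a smooth family, we differentiate termwise the series $\Theta_L(t)$ if $t \geq 1$, and the right-hand side of (\ref{eq_poisson}) if $t \leq 1$. The zero vector does not contribute in either case. So the derivative satisfies the same exponential bounds, locally uniformly in the parameter.
\end{proof}

\subsection{The layers and their theta functions}

The lattice $E_8$ is even and self-dual. For $j \geq 1$, it has $240 \sigma_3(j)$ vectors of squared length $2j$, see \cite[Chapter 4]{CS}. Hence
\begin{equation}\label{eq_E8}
E(E_8, s) = 240 \cdot 2^{-s} \zeta(s) \zeta(s - 3).
\end{equation}
By (\ref{defn_M}), we have
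\begin{equation}\label{eq_layers}
M_\ell = (E_8 \times \{0\}) + \Z \cdot (e_1, \ell).
\end{equation}
So $M_\ell$ has covolume $\ell$, and its dual lattice is
\begin{equation}\label{eq_dual}
M_\ell^* = \big\{ \big(m, (k - m_1)/\ell \big) : m \in E_8, \ k \in \Z \big\}.
\end{equation}

The squared lengths of non-zero vectors of $\Lambda_9 = M_1$ are integers $\geq 2$. The value $2$ is attained at $272$ vectors. These are the $240$ roots of $E_8 \times \{0\}$ and the $32$ vectors $(x, \pm 1)$ with $x \in \Z^8$, $|x| = 1$.

For $m \in E_8$, we put $\chi(m) := \exp(2\pi \sqrt{-1}\, m_1)$. This character equals $1$ on the integer vectors and $-1$ on the half-integer ones.

\begin{lem}\label{lem_theta}
For $t, \ell > 0$, put $a := \ell^{-2/9} t$ and $b := \ell^{16/9} t$. Then
\begin{equation}\label{eq_theta_L}
2 \, \Theta_{L_\ell}(t) = \theta_3(a)^8 \theta_3(b) + \theta_4(a)^8 \theta_4(b) + \theta_2(a)^8 \theta_3(b).
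\end{equation}
Also, for any $j \geq 1$, we have
\begin{equation}\label{eq_signed}
\sum_{m \in E_8, \, |m|^2 = 2j} \chi(m) = (-1)^j r_8(j).
\end{equation}
\end{lem}

\begin{proof}
We impose the parity condition in (\ref{defn_M}) by the factor
\[
\tfrac12 \big( 1 + \exp(\pi \sqrt{-1} (x_1 + \cdots + x_8 + k)) \big).
\]
The vectors with $x \in \Z^8$ then give the first two terms of (\ref{eq_theta_L}). For $x \in (\Z + \frac12)^8$, the oscillating part sums to zero, as it is odd under $x_1 \mapsto -x_1$. What remains is the third term.

The same computation in $E_8$ gives $\sum_{m} \chi(m) q^{|m|^2} = \frac12 (\theta_3^8 + \theta_4^8 - \theta_2^8)(t)$. By the classical identities $\theta_2^4 = \theta_3^4 - \theta_4^4$ and $\theta_3(t) \theta_4(t) = \theta_4(2t)^2$, see \cite[Chapter 4]{CS}, this equals
\[
\theta_3(t)^4 \theta_4(t)^4 = \theta_4(2t)^8 = \sum_{j \geq 0} (-1)^j r_8(j) q^{2j}.
\]
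Comparing the coefficients, we get (\ref{eq_signed}).
\end{proof}

\section{Compression of the layers: a proof of Theorem \ref{thm_A}}

In this section we compute $h(L_\ell)$ as a function of the distance between the layers. We separate the ninth variable, as in the limit formulas of Kronecker and Epstein (cf.\ \cite{Ter}, \cite{Chiu}). The main term is then explicit by (\ref{eq_E8}), and the rest is a rapidly converging series.

\subsection{A limit formula for the height}

\begin{prop}\label{prop_limit}
For any $\ell > 0$, we have
\begin{equation}\label{eq_limit}
h(L_\ell) = C \ell - \frac{16}{9} \ln \ell - 2 \sum_{m \in E_8 \setminus \{0\}} \ln \big( 1 - \chi(m) e^{-2\pi \ell |m|} \big),
\end{equation}
where
\begin{equation}\label{defn_C}
C := \frac{1575 \sqrt{2}}{32 \pi^4} \, \zeta(3/2) \, \zeta(9/2).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{eq_dual}) and Poisson summation in $k$, the heat trace of $\R^9/M_\ell$ is
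\begin{equation}\label{eq_heat}
\sum_{k \in \Z} e^{-4\pi^2 t k^2/\ell^2}
+ \frac{\ell}{\sqrt{4\pi t}} \sum_{m \in E_8 \setminus \{0\}} \sum_{k \in \Z} \chi(m)^k \exp \Big( -4\pi^2 t |m|^2 - \frac{k^2 \ell^2}{4t} \Big).
\end{equation}
We remove the zero eigenvalue and take the Mellin transform for $\Re(s) > 9/2$. This gives $\zeta_{M_\ell} = Z_0 + Z_1 + Z_2$. Here $Z_0$ comes from the first sum, $Z_1$ from the terms of the second sum with $k = 0$, and $Z_2$ from those with $k \neq 0$.

\textbf{The term $Z_0$.} We have $Z_0(s) = 2 (\ell/2\pi)^{2s} \zeta(2s)$. Since $\zeta(0) = -\frac12$ and $\zeta'(0) = -\frac12 \ln (2\pi)$, we get
\begin{equation}\label{eq_Z0}
Z_0'(0) = -2 \ln \ell.
\end{equation}

\textbf{The term $Z_1$.} We have
\begin{equation}
Z_1(s) = \frac{\ell}{\sqrt{4\pi}} \cdot \frac{\Gamma(s - 1/2)}{\Gamma(s)} \, (2\pi)^{1 - 2s} E(E_8, s - 1/2).
\end{equation}
The functional equation of $\zeta$ gives
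\[
\zeta(-1/2) = -\frac{\zeta(3/2)}{4\pi}, \qquad \zeta(-7/2) = \frac{105\, \zeta(9/2)}{256 \pi^4}.
\]
Thus, by (\ref{eq_E8}) and $\Gamma(-1/2) = -2\sqrt{\pi}$,
\begin{equation}\label{eq_Z1}
Z_1'(0) = -2\pi \ell \cdot 240 \sqrt{2} \, \zeta(-1/2) \zeta(-7/2) = C \ell.
\end{equation}

\textbf{The term $Z_2$.} The corresponding part of (\ref{eq_heat}) decays exponentially both as $t \to 0$ and as $t \to +\infty$. So $\Gamma(s) Z_2(s)$ is entire, and $Z_2'(0)$ is its value at $0$. Using
\[
\int_0^{+\infty} t^{-3/2} e^{-\alpha t - \beta/t} dt = \sqrt{\pi/\beta} \, e^{-2\sqrt{\alpha\beta}}, \qquad \alpha, \beta > 0,
\]
we obtain
\begin{equation}\label{eq_Z2}
Z_2'(0) = \sum_{m \neq 0} \sum_{k \neq 0} \frac{\chi(m)^k}{|k|} e^{-2\pi \ell |k| |m|} = -2 \sum_{m \neq 0} \ln \big( 1 - \chi(m) e^{-2\pi \ell |m|} \big).
\end{equation}

Finally, we have $\zeta_{L_\ell}(s) = \ell^{-2s/9} \zeta_{M_\ell}(s)$ and $\zeta_{M_\ell}(0) = -1$. Hence $h(L_\ell) = \zeta_{M_\ell}'(0) + \frac29 \ln \ell$. Together with (\ref{eq_Z0}), (\ref{eq_Z1}) and (\ref{eq_Z2}), this gives (\ref{eq_limit}).
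\end{proof}

\subsection{Comparison of the two heights}

We linearize the logarithm in (\ref{eq_limit}) and keep the first four shells of $E_8$. By (\ref{eq_signed}), the result is
\begin{equation}\label{defn_H}
H(\ell) := C\ell - \frac{16}{9} \ln \ell + \sum_{j = 1}^{4} (-1)^j c_j(\ell), \qquad c_j(\ell) := 2 r_8(j) \, e^{-2\pi \ell \sqrt{2j}}.
\end{equation}
The proof of the following estimate is deferred to the Appendix.

\begin{lem}\label{lem_tail}
For any $\ell \geq 6/7$, we have $|h(L_\ell) - H(\ell)| < 7 \cdot 10^{-4}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_A}]
We have $\zeta(3/2) = 2.612375\ldots$ and $\zeta(9/2) = 1.054707\ldots$, so $C = 1.96885\ldots$ by (\ref{defn_C}). Also, $r_8(j) = 16, 112, 448, 1136$ for $j = 1, 2, 3, 4$. The terms of (\ref{defn_H}) are as follows, each with an error smaller than $10^{-5}$.
\begin{center}
\begin{tabular}{c|cccccc}
$\ell$ & $C\ell$ & $-\frac{16}{9} \ln \ell$ & $c_1$ & $c_2$ & $c_3$ & $c_4$ \\ \hline
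$1$ & $1.96885$ & $0$ & $0.00443$ & $0.00078$ & $0.00019$ & $0.00004$ \\
$6/7$ & $1.68759$ & $0.27405$ & $0.01575$ & $0.00470$ & $0.00167$ & $0.00055$
\end{tabular}
\end{center}
Therefore $H(1) > 1.9649$ and $H(6/7) < 1.9496$. By Lemma \ref{lem_tail}, we get $h(\Lambda_9) > 1.9642$ and $h(L_{6/7}) < 1.9503$. The last statement of Theorem \ref{thm_A} now follows from Theorem \ref{thm_DvW}.
\end{proof}

\section{The variation formula: a proof of Theorem \ref{thm_B}}

In this section we prove Theorem \ref{thm_B} and its corollaries. By symmetry, it is enough to differentiate along the family $L_\ell$. Two of the three terms in (\ref{eq_theta_L}) are stationary at $\ell = 1$, and the third one is handled by an identity of Jacobi.

\subsection{The gradient of the theta function}

The following identity is classical; we recall its proof.

\begin{lem}\label{lem_jacobi}
For any $t > 0$, we have
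\begin{equation}
\frac{\theta_3'(t)}{\theta_3(t)} - \frac{\theta_2'(t)}{\theta_2(t)} = \frac{\pi}{4} \, \theta_4(t)^4.
\end{equation}
\end{lem}

\begin{proof}
By the triple product formula, $\theta_2/\theta_3 = 2 q^{1/4} \prod_{j \geq 1} (1 + q^{2j})^2 (1 + q^{2j-1})^{-2}$. Hence
\begin{equation}
q \frac{d}{dq} \ln \frac{\theta_2}{\theta_3} = \frac14 \Big( 1 + 8 \sum_{j \geq 1} \frac{(-1)^j j q^j}{1 + q^j} \Big) = \frac14 \, \theta_4^4.
\end{equation}
The last equality is Jacobi's four-square formula with $q$ replaced by $-q$. We conclude since $d/dt = -\pi q \, d/dq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Termwise differentiation gives
\begin{equation}\label{eq_grad_Q}
\frac{d}{d\epsilon}\Big|_{\epsilon = 0} \Theta_{\Lambda(\epsilon)}(t) = -2\pi t \operatorname{Tr} \big[ A \, Q(t) \big], \qquad Q_{ij}(t) := \sum_{v \in \Lambda_9} v_i v_j e^{-\pi t |v|^2}.
\end{equation}
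By (\ref{defn_M}), the lattice $\Lambda_9$ is preserved by permutations of the first eight coordinates, by simultaneous changes of sign of any two of them, and by the change of sign of the ninth coordinate. So $Q(t) = \operatorname{diag}(\alpha, \ldots, \alpha, \beta)$ for some $\alpha, \beta$ depending on $t$.

As $A$ has trace zero, the derivative (\ref{eq_grad_Q}) equals $2\pi t (\alpha - \beta) A_{99}$. It is therefore enough to prove (\ref{eq_var_theta}) for one matrix with $A_{99} \neq 0$. We choose
\begin{equation}
A = \operatorname{diag}(-1/9, \ldots, -1/9, \, 8/9),
\end{equation}
for which $\Lambda(\epsilon) = L_\ell$ with $\ell = e^\epsilon$.

In the notation of Lemma \ref{lem_theta}, at $\ell = 1$ we have $a = b = t$, $\partial_\ell a = -2t/9$ and $\partial_\ell b = 16t/9$. Thus, for $i, j \in \{2, 3, 4\}$,
\begin{equation}
\frac{\partial}{\partial \ell}\Big|_{\ell = 1} \theta_i(a)^8 \theta_j(b) = \frac{16 t}{9} \, \theta_i(t)^8 \theta_j(t) \Big( \frac{\theta_j'(t)}{\theta_j(t)} - \frac{\theta_i'(t)}{\theta_i(t)} \Big).
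\end{equation}
This vanishes for $i = j$. So only the last term of (\ref{eq_theta_L}) contributes, and Lemma \ref{lem_jacobi} gives
\begin{equation}\label{eq_der_ell}
\frac{\partial}{\partial \ell}\Big|_{\ell = 1} \Theta_{L_\ell}(t) = \frac{8t}{9} \, \theta_2(t)^8 \theta_3(t) \cdot \frac{\pi}{4} \, \theta_4(t)^4 = \frac89 \, \Phi(t).
\end{equation}
This proves (\ref{eq_var_theta}).

The identities (\ref{eq_var_E}), (\ref{eq_var_h}), (\ref{eq_var_hdual}) and the convergence of the integrals follow from (\ref{eq_var_theta}) and Lemma \ref{lem_rel}. The integrals are positive by (\ref{defn_Phi}).
\end{proof}

\subsection{Proofs of Corollaries \ref{cor_energy}, \ref{cor_final}, \ref{cor_trees}}

\begin{proof}[Proof of Corollary \ref{cor_energy}]
We have $\mathcal{E}_f(L) = \int (\Theta_L(t) - 1) d\nu(t)$. For $\ell$ close to $1$, the squared lengths in $L_\ell$ are at least $3/4$ of the corresponding ones in $\Lambda_9$. Since $u e^{-3u/4} \leq 4 e^{-u/2}$ for $u \geq 0$, there is $C_1 > 0$ such that for those $\ell$ and for any $t > 0$,
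\begin{equation}
\big| \partial_\ell \Theta_{L_\ell}(t) \big| \leq C_1 \big( \Theta_{\Lambda_9}(t/2) - 1 \big).
\end{equation}
The right-hand side is $\nu$-integrable, because $\sum_{v \in \Lambda_9 \setminus \{0\}} f(|v|^2/2) < +\infty$. By dominated convergence and (\ref{eq_der_ell}), the derivative of $\mathcal{E}_f(L_\ell)$ at $\ell = 1$ equals $\frac89 \int \Phi \, d\nu > 0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_final}]
For any lattice, $E(L, s)^{-1/(2s)} \to \mu(L)$, as $s \to +\infty$. So a finally $\zeta$-optimal lattice is densest. By Theorem \ref{thm_DvW}, it is isometric to $\Lambda_9$, which contradicts (\ref{eq_var_E}).

To prove (\ref{eq_ratio}), we fix $y > 0$ and take $\ell = y^{1/s}$. Of the $272$ minimal vectors of $\Lambda_9$, there are $240$ which acquire the squared length $2\ell^{-2/9}$ in $L_\ell$. The other $32$ acquire the squared length $(1 + \ell^2) \ell^{-2/9}$.

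For $s$ large, any other non-zero $v \in \Lambda_9$ acquires a squared length at least $0.9 |v|^2$, where $|v|^2 \geq 3$. The total contribution of such vectors to $2^s E(L_\ell, s)$ is at most $\sum (0.45 |v|^2)^{-s}$, which tends to $0$. Since $((1 + \ell^2)/2)^s \to y$, we obtain
\begin{equation}
\lim_{s \to +\infty} 2^s E(L_{y^{1/s}}, s) = y^{2/9} \big( 240 + 32/y \big).
\end{equation}
The quotient of the values at $y = 7/15$ and $y = 1$ is the constant in (\ref{eq_ratio}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_trees}]
We use the main theorem of \cite{CJK}, combined with the matrix-tree theorem. It says that there is a constant $I_n$, depending only on $n$, with the following property. If $N_i \subset \Z^n$ are sublattices of index $V_i \to +\infty$, and $V_i^{-1/n} N_i \to L$ in $\Lat_n$, then
\begin{equation}\label{eq_CJK}
\ln \tau(N_i) = I_n V_i + \Big( \frac{2}{n} - 1 \Big) \ln V_i - h(L) + o(1).
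\end{equation}

By (\ref{eq_var_h}), there is a rational $\rho < 1$, close to $1$, such that $L := L_{\rho^9}$ satisfies $h(L) < h(\Lambda_9)$. Both $L = \rho^{-1} M_{\rho^9}$ and $\Lambda_9$ lie in $\mathbb{Q}^9$, so there is $K_0$ with $K_0 L, K_0 \Lambda_9 \subset \Z^9$. By (\ref{eq_CJK}), the quotient $\tau(KL)/\tau(K\Lambda_9)$ tends to $\exp(h(\Lambda_9) - h(L)) > 1$.
\end{proof}

\appendix
\section{Estimate of the remainder: a proof of Lemma \ref{lem_tail}}

We begin with an elementary bound. Let $J \geq 1$ be an integer, and let $\kappa \sqrt{J} > 7$. Then
\begin{equation}\label{eq_sum_bound}
\sum_{j \geq J} j^3 e^{-\kappa \sqrt{j}} \leq \Big( J^3 + \frac{2 J^{7/2}}{\kappa - 7/\sqrt{J}} \Big) e^{-\kappa \sqrt{J}}.
\end{equation}
Indeed, the function $u^3 e^{-\kappa\sqrt{u}}$ decreases for $u \geq J$. So the sum is at most its first term plus $2 \int_{\sqrt{J}}^{+\infty} v^7 e^{-\kappa v} dv$. In this integral we use $v^7 \leq J^{7/2} \exp(7 (v - \sqrt{J})/\sqrt{J})$, which gives (\ref{eq_sum_bound}).

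In particular, we have
\begin{equation}\label{eq_two_sums}
\begin{aligned}
\sum_{j \geq 5} j^3 e^{-7.6 \sqrt{j}} &\leq 251 \, e^{-7.6 \sqrt{5}} < 1.1 \cdot 10^{-5}, \\
\sum_{j \geq 1} j^3 e^{-15.2 \sqrt{j}} &\leq 1.25 \, e^{-15.2} < 3.2 \cdot 10^{-7}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem_tail}]
Put $x_j := e^{-2\pi \ell \sqrt{2j}}$. Since $2\pi\sqrt{2} \cdot 6/7 > 7.6$, we have $x_j \leq e^{-7.6\sqrt{j}} < 1/2$. For $|u| \leq 1/2$, we have $|\ln(1 - u) + u| \leq u^2$. So (\ref{eq_signed}), (\ref{eq_limit}) and (\ref{defn_H}) give
\begin{equation}\label{eq_remainder}
|h(L_\ell) - H(\ell)| \leq 2 \sum_{j \geq 5} r_8(j) \, x_j + 480 \sum_{j \geq 1} \sigma_3(j) \, x_j^2.
\end{equation}
We have $\sigma_3(j) < \zeta(3) j^3 < \frac54 j^3$. By Jacobi's formula $r_8(j) = 16 \sum_{d | j} (-1)^{j + d} d^3$, it follows that $r_8(j) < 20 j^3$. Hence, by (\ref{eq_two_sums}), the right-hand side of (\ref{eq_remainder}) is smaller than
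\[
40 \cdot 1.1 \cdot 10^{-5} + 600 \cdot 3.2 \cdot 10^{-7} < 7 \cdot 10^{-4}. \qedhere
\]
\end{proof}

\end{document}
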